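\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Frustration-free qubit models in $d$ dimensions]{Classification of Gapped and Gapless Frustration-Free Qubit Models in $d$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which translation invariant, frustration-free qubit models with nearest neighbor interactions on $\bZ^d$ have a spectral gap. This extends the classification of Bravyi and Gosset from chains to all dimensions. The interaction may differ from one coordinate direction to another. We give an explicit necessary and sufficient condition for a gap on boxes, and a second one for tori. The proof reduces an arbitrary model to a few normal forms, one of which is the product vacuum with boundary states (PVBS), and uses the martingale method. In two or more dimensions we find a gapless phase in which the gap on boxes is exponentially small, although the model is gapped on tori.
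\end{abstract}

\maketitle

\section{Introduction}

The existence of a spectral gap above the ground state is the first thing one needs to know in order to place a quantum spin model in a phase. For general translation invariant interactions the question is undecidable \cite{CPW}, so a complete answer is possible only for restricted classes. The best known such answer is due to Bravyi and Gosset \cite{BG}, who classified all frustration-free chains of qubits with a translation invariant nearest neighbor interaction.

To our knowledge, the corresponding problem in dimension $d\geq 2$ has remained open. The ground state spaces are well understood from work on quantum 2-SAT \cite{Br,BOE,JWZ}, but the gap has been settled only for special families. Bachmann, Hamza, Nachtergaele and Young \cite{BHNY} treated the PVBS models, in which a particle with wave function $\lambda^x$ binds to a corner of the system. They obtained a gap on boxes by the martingale method and discovered that a boundary can close the gap while the bulk stays gapped. This analysis was continued in \cite{BNY,LN}. The XXZ ferromagnet is known to have gapless interfaces for $d\geq2$ \cite{Ma,BCNS}. For general nearest neighbor qubit models on the cubic lattice, Masaoka, Soejima and Watanabe \cite{MSW} combined \cite{BG} with the min-max principle to show that gapless excitations have quadratic or softer dispersion.

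In this work we solve the classification problem in every dimension. Our main result, Theorem~\ref{thm:box}, concerns open boundary conditions, as in \cite{BG}. Theorem~\ref{thm:torus} is its counterpart for periodic boundary conditions and is the part closest to \cite{MSW}. The theorems are stated in Section~\ref{sec:setup}.

We start from the idea of \cite{BHNY} that the gap is decided by the way in which a particle binds to the boundary. In Section~\ref{sec:gs} we show that the PVBS ground state space is one of only three possibilities in the directions in which the interaction is entangling. The lower bounds are proved in Section~\ref{sec:lower}. There, binding to a corner is used to reduce coupled layers to a commuting model. Interactions that project onto product vectors can have highly degenerate ground state spaces without commuting, and we treat them by the martingale method on slanted slabs. Section~\ref{sec:upper} exhibits the low-lying states in the gapless cases. In Section~\ref{sec:discussion} we compare edge and bulk, and obtain an example of a kind asked for by Michalakis and Zwolak \cite{MZ}.

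\section{General Setup and Results}\label{sec:setup}

\subsection{The Models}

Let $h_1,\ldots,h_d$ be non-negative operators on $\bC^2\otimes\bC^2$ with kernels $K_1,\ldots,K_d$. For a box $\Lambda\subset\bZ^d$, or a torus $\Lambda=(\bZ/L\bZ)^d$, put
\[
H_\Lambda=\sum_{k=1}^d\ \sum_{x,\,x+e_k\in\Lambda}(h_k)_{x,x+e_k},\qquad \cG_\Lambda=\ker H_\Lambda .
\]
We assume throughout that the model is \emph{frustration-free}: $\cG_\Lambda\neq\{0\}$ for every box. The \emph{gap} $\gamma(\Lambda)$ is the smallest non-zero eigenvalue of $H_\Lambda$, or $\infty$ if there is none. Replacing $h_k$ by the projection onto $K_k^\perp$ changes $\gamma$ by a bounded factor, so we assume that the $h_k$ are projections. Positive constants $c,C$ depend only on the model. The side of a box is its number of sites in a given direction. For $S\subset\{1,\ldots,d\}$, an \emph{$S$-box} is a box whose sides outside $S$ equal one.

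A \emph{letter} is a one-dimensional subspace of $\bC^2$, represented by a fixed unit vector $a$. We write $a^\perp$ for an orthogonal unit vector and $p^a=\ket{a^\perp}\bra{a^\perp}$. A non-zero subspace of $\bC^2\otimes\bC^2$ without entangled vectors is one-dimensional or of the form $a\otimes\bC^2$ or $\bC^2\otimes a$. Applying this to $K_k^\perp$, we see that each direction $k$ is of exactly one of the following kinds.
\begin{itemize}
\item \emph{Inert}: either $h_k=0$, or $K_k$ equals $a\otimes\bC^2$ or $\bC^2\otimes a$. In the last two cases we call $k$ \emph{pinning}.
\item \emph{Clause}: $h_k=p^{a_k}\otimes p^{b_k}$ for two letters $a_k,b_k$, so that $K_k=a_k\otimes\bC^2+\bC^2\otimes b_k$. The clause is \emph{hard-core} if $a_k=b_k$, and \emph{ordered} otherwise.
\item \emph{Rigid}: $K_k^\perp$ contains an entangled vector.
\end{itemize}
Let $\cC$ and $\cR$ be the sets of clause and rigid directions. An $\cR$-box is called a \emph{slice}. A \emph{vacuum} is a letter $a$ with $a\otimes a\in K_k$ for all $k\in\cR\cup\cC$.

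For $k\in\cR$, fix an entangled vector in $K_k^\perp$. It defines a non-degenerate bilinear form that vanishes on $K_k$. We write this form as $(v,w)\mapsto\det(T_kv,w)$ with an invertible \emph{transfer matrix} $T_k$. Then
\[
K_k\subset\spn\{v\otimes T_kv: v\in\bC^2\},
\]
with equality if $h_k$ has rank one. In that case $T_k$ is unique up to a scalar. We call $T_k$ \emph{neutral} if its two eigenvalues have the same modulus.

Suppose that $\cR\neq\emptyset$. The model is \emph{ferromagnetic} if $h_k$ has rank one for all $k\in\cR$ and $T_jT_k\propto T_kT_j$ for all $j,k\in\cR$. It is of \emph{PVBS type} if it is not ferromagnetic and there are a letter $u$ and numbers $\lambda_k$ such that
\begin{equation}\label{eq:pvbs}
u\otimes u\in K_k,\qquad u^\perp\otimes u+\lambda_k\,u\otimes u^\perp\in K_k\qquad\text{for all }k\in\cR .
\end{equation}
Here $\lambda_k\neq0$, because a non-degenerate form cannot vanish on $\bC^2\otimes u$. We write $\lambda^x=\prod_{k\in\cR}\lambda_k^{x_k}$ and $T^x=\prod_{k\in\cR}T_k^{x_k}$.

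\subsection{Results}

\begin{thm}[Boxes]\label{thm:box}
Let $\Lambda_L$ be the cube of side $L$. Then $\gamma(\Lambda_L)\to0$ in each of the following cases.
\begin{enumerate}
\item[(a)] The model is of PVBS type and $|\lambda_k|=1$ for some $k\in\cR$. Here $\gamma(\Lambda_L)\leq CL^{-2}$.
\item[(b)] The model is ferromagnetic, it has a vacuum or $\cC=\emptyset$, and either $|\cR|\geq2$ or its only transfer matrix is neutral. Here $\gamma(\Lambda_L)\leq CL^{-2}\log^3L$.
\item[(c)] The model is ferromagnetic and has a vacuum, $\cR=\{k\}$ with $T_k$ not neutral, and the letters of some clause are the two eigenvectors of $T_k$. Here $\gamma(\Lambda_L)\leq Ce^{-cL}$.
\end{enumerate}
In every other case there are $L_0$ and $c>0$ such that $\gamma(\Lambda)\geq c$ for all boxes with sides at least $L_0$.
\end{thm}

For $d=1$, case (c) cannot occur and the criterion is that of \cite{BG}. We use their gap theorem for rank-one chains as an input.

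\begin{thm}[Tori]\label{thm:torus}
Suppose that the following three conditions hold.
\begin{enumerate}
\item[(i)] The model is ferromagnetic with all $T_k$ neutral, or of PVBS type with all $|\lambda_k|=1$.
\item[(ii)] No direction is pinning.
\item[(iii)] Either $\cC=\emptyset$, or there is a vacuum and all clauses are hard-core.
\end{enumerate}
Then the gap on $(\bZ/L\bZ)^d$ is at most $CL^{-2}\log^3L$ for even $L$. If one of the conditions fails, the gap is at least some $c>0$ for all large $L$.
\end{thm}

\section{Ground State Space}\label{sec:gs}

We often use the following fact. If linear functionals are applied to a vector in $\cG_\Lambda$ at some of the sites, the result is annihilated by all terms on the remaining sites. We call this \emph{contraction}.

\begin{lem}\label{lem:inert}
Let $k$ be inert, let $\Lambda$ be a box, and let $\Lambda'$ be a layer of $\Lambda$ perpendicular to $e_k$. Then $\min\{1,\gamma(\Lambda')\}\leq\gamma(\Lambda)\leq\gamma(\Lambda')$. If $k$ is pinning, the gap on any torus is at least one.
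\end{lem}

\begin{proof}
The layers are not coupled, and the claim is clear if $h_k=0$. Let $h_k=p^a\otimes 1$, the other case being its mirror image. All layers but the last carry the extra term $\sum_xp^a_x$. By frustration-freeness, $a\otimes a\in K_j$ for all $j$. These layers therefore have a unique ground state and a gap of at least one. The last layer has Hamiltonian $H_{\Lambda'}$. On a torus, every site carries the extra term.
\end{proof}

On boxes we may therefore delete the inert directions. Next we describe the slices. The reduction to symmetric tensors below is standard \cite{Br,BOE,BG}.

Call an $S$-box a \emph{lock} if $S\neq\emptyset$, its sides in $S$ are at least two, and its ground state space is spanned by one product vector, or by two product vectors that are not parallel at any site.

\begin{prop}[Ground States on Slices]\label{prop:slice}
Let $\cR\neq\emptyset$ and let $B$ be a slice with sides at least three in the rigid directions. Then $\dim\cG_B\leq|B|+1$, and the following hold.
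\begin{enumerate}
\item[(i)] If the model is ferromagnetic, then $\cG_B=\spn\{\bigotimes_xT^xv: v\in\bC^2\}$. If $a$ is a common eigenvector of the $T_k$ and $x\in B$, the kernel of $p^a_x$ in $\cG_B$ is spanned by $a^{\otimes B}$.
\item[(ii)] If the model is of PVBS type, then $\cG_B$ is spanned by $u^{\otimes B}$ and $\sum_x\lambda^x\,u^\perp_x\otimes u^{\otimes B\setminus\{x\}}$.
\item[(iii)] Otherwise, the slice of side four is a lock.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=|B|\geq3$. Choose a spanning tree of $B$ and invertible matrices $g_x$ such that $g_{x+e_k}=T_kg_x$ on the edges of the tree. After applying $\bigotimes_xg_x^{-1}$, the determinant constraint on a tree edge states that the vector is symmetric under the exchange of its two sites. Hence $\cG_B\subset(\bigotimes_xg_x)\Sym^n(\bC^2)$, a space of dimension $n+1$.

Identify $\Sym^n(\bC^2)$ with the dual of the space $\cP_n$ of homogeneous polynomials of degree $n$ on $\bC^2$, so that $v^{\otimes n}$ is evaluation at $v$. A bilinear constraint $\beta$ on an edge $(x,y)$ then states that the functional vanishes on $q\,\cP_{n-2}$, where $q(v)=\beta(g_xv,g_yv)$.

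All these quadratics $q$ vanish if and only if $\bigotimes_xg_xv\in\cG_B$ for every $v$. This happens if and only if each $K_k$ with $k\in\cR$ is three-dimensional and $g_{x+e_k}\propto T_kg_x$ on every edge, that is, if and only if the model is ferromagnetic. This gives the first claim of (i). For the second, $p_x^a\psi=0$ means that the functional vanishes on all multiples of the linear form with root $a$. It is then a multiple of evaluation at $a$.

If the model is not ferromagnetic, let $D$ be the greatest common divisor of the $q$. The spaces $q\,\cP_{n-2}$ add up to $D\,\cP_{n-\deg D}$. This is clear if $\deg D=2$. If $\deg D=1$, the quotients $q/D$ span $\cP_1$. If $\deg D=0$, the span of the $q$ contains two coprime quadratics, and these generate $\cP_3$. Thus $\dim\cG_B=\deg D\leq2$. Since both vectors in (ii) lie in $\cG_B$ by \eqref{eq:pvbs}, this proves (ii).

Now let $B$ have side four. By frustration-freeness, $\deg D\geq1$. If the roots of $D$ are simple, $\cG_B$ is spanned by the vectors $\bigotimes_xg_xv$ with $D(v)=0$, and $B$ is a lock. If $D$ has a double root $v$, then $\cG_B$ is spanned by
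\begin{equation}\label{eq:tangent}
\varphi=\bigotimes_x\varphi_x,\qquad \xi=\sum_x\delta_x\otimes\bigotimes_{y\neq x}\varphi_y .
\end{equation}
Here $\varphi_x=g_xv/\|g_xv\|$, and $\delta_x\neq0$ is the component of $g_xv^\perp/\|g_xv\|$ orthogonal to $\varphi_x$. The only product vectors in this span are the multiples of $\varphi$.

By contraction and the dimension bound, the same description holds on each subcube of side three. Translation invariance then shows that $\varphi_0$ and $\varphi_{e_k}$ are the same letter $u$, where $0$ is the lowest corner of $B$. Contracting to the edge $(0,e_k)$ gives \eqref{eq:pvbs}. So a double root occurs only for PVBS type, which proves (iii).
\end{proof}

\begin{lem}\label{lem:glue}
If an $S$-box $B_*$ is a lock, then so is every $S$-box containing it. The product vectors for the larger box use only letters that occur in those of $B_*$.
\end{lem}

\begin{proof}
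Let $X,Y$ be overlapping sets, neither contained in the other. Let $\{\varphi^\alpha\}$ and $\{\chi^\beta\}$ be families on $X$ and $Y$ as in the definition of a lock. Consider a vector on $X\cup Y$ that is supported in $\spn\{\varphi^\alpha\}$ on $X$ and in $\spn\{\chi^\beta\}$ on $Y$. The restrictions of the $\varphi^\alpha$ to $X\setminus Y$ are linearly independent, as are those of the $\chi^\beta$ to $Y\setminus X$. The coefficient of a pair $(\alpha,\beta)$ of these restrictions is a vector on $X\cap Y$ that is parallel to both $\varphi^\alpha$ and $\chi^\beta$ there.

The space of such vectors is therefore spanned by the product vectors obtained by gluing pairs that agree on $X\cap Y$. Each $\alpha$ agrees with at most one $\beta$, and conversely, so the glued family is again of the required form. Now add the translates of $B_*$ one at a time, in lexicographic order. They cover every edge of the larger box.
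\end{proof}

\begin{prop}\label{prop:structure}
Suppose that there is no lock. Then $\cR$ is empty, or the model is ferromagnetic, or it is of PVBS type. In the last case $u$ is a vacuum. In the first two cases there is a vacuum, provided that $\cC\neq\emptyset$.
\end{prop}

\begin{proof}
The first claim is Proposition~\ref{prop:slice}(iii).

Consider PVBS type and $j\in\cC$. Expand a non-zero ground state of two adjacent slices $B$ and $B+e_j$ in the basis $\{u,u^\perp\}$. Each configuration that occurs has at most one $u^\perp$ per slice. Choose one with the largest number of $u^\perp$, and choose $x\in B$ such that it has $u$ at both $x$ and $x+e_j$. Contracting all other sites with this configuration leaves a non-zero multiple of $u\otimes u$. So $u\otimes u\in K_j$, and $u$ is a vacuum.

In the other two cases, assume that $\cC\neq\emptyset$ and that there is no vacuum. We will show that one of the following situations occurs. In each of them the $2\times2$ plaquette in the directions $j,k$ is a lock.

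(A) \emph{The clauses $j$ and $k$ are hard-core with different letters $a$ and $b$.} In the basis $\{a,b\}$, each $j$-edge must contain an $a$ and each $k$-edge a $b$. Only the two checkerboards remain.

(B) \emph{We have $k\in\cR$ and $j\in\cC$, and neither $a=a_j$ nor $b=b_j$ is an eigenvector of $T=T_k$.} Put $a'=T^{-1}a$ and $b'=T^{-1}b$. By the symmetry along the two $k$-edges, the pair of sites $(0,e_j)$ is supported in
\[
K_j\cap(T^{-1}\otimes T^{-1})K_j=\spn\{a\otimes b',\ a'\otimes b\}.
\]
These two vectors are linearly independent at each of the two sites, so the constraints on the $k$-edges apply to the two summands separately. They force the letters $Ta,b$ and $a,Tb$, respectively, on $(e_k,e_k+e_j)$. Both resulting product vectors are ground states.

Suppose first that all clauses are hard-core. If two of them have different letters, (A) holds. Otherwise their common letter is not a vacuum, so it is not an eigenvector of some $T_k$, and (B) holds.

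Suppose next that a clause $j$ is ordered, with letters $a\neq b$. Take a non-zero ground state on a box that is very long in direction $j$ and has side three in the other directions. Expand it in the basis $\{a,b\}$. In every configuration that occurs, each line in direction $j$ reads $a\cdots ab\cdots b$. Fix such a configuration. If the box is long enough, it has five identical consecutive layers. Contract all sites outside the middle three of these layers with the dual basis vectors of this configuration. The two outer layers determine the middle ones, so we obtain a product ground state with letters in $\{a,b\}$ on a cube of side three.

As there is no vacuum, there are $k,k'\in\cR\cup\cC$ with $a\otimes a\notin K_k$ and $b\otimes b\notin K_{k'}$. Our product state thus alternates in direction $k$ if $k=k'$, and it is a checkerboard in the directions $k,k'$ otherwise. In both cases $a\otimes b$ and $b\otimes a$ lie in $K_k\cap K_{k'}$. If $k$ or $k'$ is rigid, its transfer matrix exchanges $a$ and $b$, and (B) holds. If both are clauses, then $a_k=b_k=b$ and $a_{k'}=b_{k'}=a$, and (A) holds.
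\end{proof}

A vacuum $a$ is a letter of every clause. Whenever a vacuum is given, we reflect coordinates so that all clause terms take the form
\begin{equation}\label{eq:normal}
n_x\,p^{c_j}_{x+e_j},\qquad n=p^a,\quad j\in\cC,
\end{equation}
for some letters $c_j$.

\section{Lower Bounds for the Spectral Gap}\label{sec:lower}

\subsection{The Martingale Method and Other Tools}

Let a volume be divided into layers $0,\ldots,N$ such that each term of the Hamiltonian joins two consecutive layers. Let $P_{[m,n]}$ project onto the kernel of the terms within the layers $m,\ldots,n$, with indices cut off at $0$. Put $E_n=P_{[0,n]}-P_{[0,n+1]}$.

\begin{thm}[Martingale Method \cite{Na}, see also {\cite[Theorem 4.2]{BHNY}}]\label{thm:mart}
Suppose that every slab of at most $l$ consecutive layers has gap at least $\gamma_l$, and that $\|P_{[n+2-l,n+1]}E_n\|\leq\epsilon<l^{-1/2}$ for all $n$. Then the gap is at least $\gamma_l(1-\epsilon\sqrt l)^2/l$.
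\end{thm}

We also use four further published results.
\begin{enumerate}
\item[(R1)] \cite{BG} An open qubit chain whose interaction has rank one, with an invertible transfer matrix that is not neutral, has a gap bounded below uniformly in its length.
\item[(R2)] \cite[Proposition 2.1 and Theorem 2.3]{BHNY} Consider the PVBS Hamiltonian, whose kernel in direction $k$ is spanned by the two vectors in \eqref{eq:pvbs}. On boxes, its ground state space is the one in Proposition~\ref{prop:slice}(ii). If all $|\lambda_k|\neq1$, its gap is bounded below uniformly in the box. The phases of the $\lambda_k$ are removed by on-site unitaries.
\item[(R3)] \cite{Kn} If the open chains of a frustration-free nearest neighbor projection are uniformly gapped, then so are its long rings.
\item[(R4)] \cite[Lemma 6.3]{FNW} For projections $Q,Q'$ with complements $q,q'$, one has $qq'+q'q\geq-\|QQ'-Q\wedge Q'\|\,(q+q')$.
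\end{enumerate}

\begin{lem}\label{lem:add}
Let $P$ be a projection, let $V\geq0$, and let $Q$ project onto $\operatorname{ran}P\cap\ker V$. If $PVP\geq\delta(P-Q)$ with $\delta>0$, then $(1-P)+V\geq\kappa(1-Q)$, where $\kappa>0$ depends only on $\delta$ and on an upper bound for $\|V\|$.
\end{lem}

\begin{proof}
Both sides annihilate $\operatorname{ran}Q$. If $Q\psi=0$, then
\[
\sqrt\delta\,\|P\psi\|\leq\|V^{1/2}P\psi\|\leq\|V^{1/2}\psi\|+\|V\|^{1/2}\|(1-P)\psi\|.\qedhere
\]
\end{proof}

\subsection{Models with a Lock}

The next lemma is in the spirit of the gap estimates for broken discrete symmetry in \cite{Na}.

\begin{lem}\label{lem:blocks}
For every finite set $\mathcal A$ of letters there is an $N_0$ with the following property. Let a box or torus $\Lambda$ be partitioned into blocks of at least $N_0$ sites, each adjacent to at most $2d$ others. Suppose that every block $B$ has gap at least $\gamma_0$. Suppose also that $\cG_B$ is spanned by one product vector, or by two that are nowhere parallel, with letters in $\mathcal A$. Then $\gamma(\Lambda)$ has a positive lower bound that depends only on the model, $\mathcal A$ and $\gamma_0$.
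\end{lem}

\begin{proof}
We may assume that there are at least two blocks. Let $s<1$ bound the overlaps of distinct letters in $\mathcal A$, and let $\varphi_B^\alpha$ be the product vectors of $B$. For adjacent blocks $B,B'$, call $(\alpha,\beta)$ \emph{allowed} if all terms between the blocks annihilate $\varphi_B^\alpha\otimes\varphi_{B'}^\beta$. Let $Q_{BB'}$ project onto the span of the allowed vectors.

For each forbidden pair, choose a term that does not annihilate it. Let $V$ be the sum of the chosen terms, of which there are at most four. Consider the matrix of $V$ between the vectors $\varphi_B^\alpha\otimes\varphi_{B'}^\beta$. Its allowed rows and columns vanish. Its other diagonal entries are at least some $c_0>0$, since $\mathcal A$ is finite. Its off-diagonal entries are $O(s^{N_0-1})$, and the Gram matrix is $1+O(s^{N_0})$.

For large $N_0$, Lemma~\ref{lem:add} therefore applies with $P$ the projection onto $\cG_B\otimes\cG_{B'}$, $Q=Q_{BB'}$ and $\delta=c_0/2$. Summing over adjacent pairs gives
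\[
H_\Lambda\geq c(\gamma_0)\,\widetilde H,\qquad \widetilde H=\sum_{B\sim B'}(1-Q_{BB'}),
\]
and the two operators have the same kernel.

For each $B$ there is an operator $g_B=1+O(s^{N_0})$ that maps an orthonormal basis $\{f_B^\alpha\}$ of $\cG_B$ to $\{\varphi_B^\alpha\}$. The projections $Q^0_{BB'}$ onto the spans of the allowed $f_B^\alpha\otimes f_{B'}^\beta$ commute with each other. For two pairs $e,e'$ that share a block, the tensor product of the three operators $g_B$ maps the ranges of $Q_e^0$, $Q_{e'}^0$ and $Q_e^0Q_{e'}^0$ onto those of $Q_e$, $Q_{e'}$ and $Q_e\wedge Q_{e'}$. Hence $\|Q_eQ_{e'}-Q_e\wedge Q_{e'}\|=O(s^{N_0})$. Each pair meets at most $4d$ others. By (R4), $\widetilde H^2\geq\frac12\widetilde H$ if $N_0$ is large.
\end{proof}

\begin{prop}\label{prop:lock}
A model with a lock is uniformly gapped on all large boxes and tori.
\end{prop}

\begin{proof}
Let the lock be an $S$-box. Partition the volume into $S$-boxes whose sides in $S$ lie in $[\ell,2\ell)$, with $\ell$ large and fixed. There are finitely many shapes, so their gaps have a common lower bound. Apply Lemmas~\ref{lem:glue} and~\ref{lem:blocks}.
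\end{proof}

\subsection{Models with Clauses Only}

\begin{prop}\label{prop:clause}
If all terms are of the form \eqref{eq:normal}, the gap is bounded below uniformly over all boxes.
\end{prop}

\begin{proof}
Write $a=\ket0$ and $a^\perp=\ket1$. Let $s<1$ be the largest of the overlaps $|\langle a,c_j\rangle|$ with $c_j\neq a$, or $s=0$ if there are none. As layers we take the level sets of $x_1+\cdots+x_d$, numbered from zero. Every term then joins consecutive layers.

\emph{Step 1: an orthonormal basis.} Let $\sigma$ be a product of letters on the layers $m,\ldots,n$. A site $x$ is \emph{active} if $\sigma_x\neq\ket0$. A site $y$ is \emph{forced} if some $y-e_j$ in these layers is active. We call $\sigma$ a \emph{pattern} if
\begin{itemize}
\item $\sigma_y=c_j$ whenever $y-e_j$ is active, and
\item $\sigma_y\in\{\ket0,\ket1\}$ whenever $y$ is not forced.
\end{itemize}
If two patterns differ, then a lowest site $z$ at which they differ is unforced in both. One has $\ket0$ at $z$ and the other has $\ket1$. Hence patterns are orthonormal. For any site $x$, the vectors $n_x\sigma$ are also mutually orthogonal, and $n_x\sigma\neq0$ exactly when $x$ is active.

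For $y$ in layer $n+1$, let $Q_y(\sigma)$ project onto the intersection of the lines $\bC c_j$ over all $j$ with $y-e_j$ active, and let $Q_y(\sigma)=1$ if there is no such $j$. Put $Q(\sigma)=\bigotimes_yQ_y(\sigma)$. By the orthogonality just noted, $\sum_\sigma\sigma\otimes\chi_\sigma$ is annihilated by the terms between layers $n$ and $n+1$ if and only if $Q(\sigma)\chi_\sigma=\chi_\sigma$ for all $\sigma$. By induction on $n$, the patterns form a basis of the ground state space, and
\begin{equation}\label{eq:proj}
P_{[m,n+1]}=\sum_\sigma\ket\sigma\bra\sigma\otimes Q(\sigma).
\end{equation}

\emph{Step 2: comparing two slabs.} Let $\sigma$ be a pattern on the layers $0,\ldots,n$ and $\tau$ a pattern on the layers $m,\ldots,n$. Let $\mu_\sigma(\tau)=\prod_y|\langle\tau_y,\sigma_y\rangle|^2$, the product being over the layers $m,\ldots,n$.

If $\mu_\sigma(\tau)\neq0$, then every $\tau$-active site is $\sigma$-active. This is clear when $\tau_y=\ket1$. For $\tau$-forced sites it follows by induction on the layer, since they are then also $\sigma$-forced and $\tau_y=\sigma_y$.

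It follows that $\bra{\sigma}(\ket\tau\bra\tau\otimes1)\ket{\sigma'}=0$ for $\sigma\neq\sigma'$. Indeed, let $z$ be a lowest site where $\sigma$ and $\sigma'$ differ. If $z$ lies below layer $m$, it contributes a zero factor. Otherwise, if $\mu_\sigma(\tau)\neq0$, then $z$ is unforced in $\tau$, so $\tau_z$ is orthogonal to $\sigma_z$ or to $\sigma'_z$. With \eqref{eq:proj} we obtain
\begin{equation}\label{eq:compress}
E_nP_{[m,n+1]}E_n=\sum_\sigma\ket\sigma\bra\sigma\otimes(1-Q(\sigma))\Big(\sum_\tau\mu_\sigma(\tau)Q(\tau)\Big)(1-Q(\sigma)).
\end{equation}

\emph{Step 3: the estimate.} The weights $\mu_\sigma$ are the law of the following procedure. Go up through the layers $m,\ldots,n$. At a $\tau$-forced site, set $\tau_y=\sigma_y$. At any other site, independently choose $\tau_y=\ket1$ with probability $|\langle1|\sigma_y\rangle|^2$, and $\tau_y=\ket0$ otherwise. Given the lower layers, a $\sigma$-active site is thus $\tau$-inactive with probability at most $s^2$.

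Let $k=n-m+1$ and let $x$ be a $\sigma$-active site in layer $n$. Follow a path of $\sigma$-active predecessors down from $x$, until it reaches layer $m$ or a $\sigma$-unforced site. In the latter case that site has letter $\ket1$ and is certainly $\tau$-active. If any site of the path is $\tau$-active, so are all sites above it on the path. Hence $x$ is $\tau$-inactive with probability at most $s^{2k}$.

Fix $\sigma$. Suppose first that some $y$ in layer $n+1$ has two active predecessors that demand different letters. Then $Q(\tau)=0$ unless one of them is $\tau$-inactive. This has probability at most $2s^{2k}$. For $k=1$, independence also gives the bound $1-(1-s^2)^2$.

Otherwise at most one letter is demanded at each $y$. Then $Q(\sigma)$ and all $Q(\tau)$ with $\mu_\sigma(\tau)\neq0$ are diagonal in one orthonormal product basis. A basis vector annihilated by $Q(\sigma)$ violates the demand of some $\sigma$-active site $x$. It is annihilated by $Q(\tau)$ unless $x$ is $\tau$-inactive, which has probability at most $s^{2k}$. In both cases, \eqref{eq:compress} gives
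\begin{equation}\label{eq:angle}
\|P_{[m,n+1]}E_n\|^2\leq2s^{2(n-m+1)},\qquad \|P_{[n,n+1]}E_n\|^2\leq1-(1-s^2)^2 .
\end{equation}
The same proof applies with any lowest layer in place of layer $0$.

\emph{Step 4: slabs.} The Hamiltonian of two consecutive layers commutes with all $n_x$ in the lower layer. For fixed values of these, it is a sum over the upper layer of one-site operators $\sum_{j\in J}p^{c_j}$ with $J\subset\cC$. Its gap is therefore at least a constant. Now add one layer at a time, using Lemma~\ref{lem:add} with $V=1-P_{[n,n+1]}$ and the second bound in \eqref{eq:angle}. This shows that slabs of at most $l$ layers have a gap $\gamma_l>0$ that does not depend on the box. Choose $l$ with $2s^{2(l-1)}<1/l$ and apply Theorem~\ref{thm:mart}.
\end{proof}

\subsection{Stacks of Gapped Slices}

In this subsection the model has no inert directions and has a vacuum $a$. We assume that it is of one of two kinds:
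\begin{enumerate}
\item[(P)] of PVBS type, with $a=u$ and all $|\lambda_k|\neq1$;
\item[(F)] ferromagnetic with $\cR=\{k\}$ and $T_k$ not neutral, and no $c_j$ equals the second eigenvector $b$ of $T_k$.
\end{enumerate}
For a slice $B$, let $P_B$ project onto $\cG_B$ and let $m_B=1-(\ket a\bra a)^{\otimes B}$. These two projections commute, because $a^{\otimes B}\in\cG_B$.

Large slices are uniformly gapped. In case (F) this is (R1). In case (P), the Hamiltonian and the PVBS Hamiltonian have the same kernel on slices of side three. Covering $B$ by such slices gives
\begin{equation}\label{eq:compare}
H_B\geq c\,H_B^{\mathrm{PVBS}} .
\end{equation}
The two sides have the same kernel, so (R2) applies. The next lemma says that every ground state of a slice orthogonal to the vacuum can be detected at one fixed corner.

\begin{lem}\label{lem:corner}
There is $\delta>0$ such that every large slice $B$ has neighboring sites $o,o'$ with
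\[
P_Bn_xP_B\geq\delta\,P_Bm_BP_B\qquad\text{for }x\in\{o,o'\}.
\]
\end{lem}

\begin{proof}
In case (P), let $o$ be the corner at which $|\lambda^x|$ is largest, and let $o'$ be a neighbor. Then $|\lambda^x|^2/\sum_y|\lambda^y|^2$ is bounded below at both sites, and Proposition~\ref{prop:slice}(ii) gives the claim.

In case (F), $B$ is a chain. Reversing it inverts the transfer matrix. Number its sites $0,1,\ldots$ from the end for which the ratio $\lambda$ of the eigenvalues at $b$ and at $a$ satisfies $|\lambda|<1$. For $x<y$, the identity
\[
\bra{b^\perp}_x\bra{a^\perp}_y\,\psi=\lambda^{y-x}\bra{a^\perp}_x\bra{b^\perp}_y\,\psi
\]
holds for all product vectors $\bigotimes_xT^xv$, and hence for all $\psi\in\cG_B$. As $n_x\leq m_B$, it gives $\|p^b_xn_y\psi\|\leq|\lambda|^{y-x}\|m_B\psi\|$.

Let $\Pi^a_r$ and $\Pi^b_r$ project the first $r$ sites onto $a$ and onto $b$. Put $s=|\langle a,b\rangle|<1$ and $r=\lfloor y/2\rfloor$. Then
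\[
\|\Pi^a_yn_y\psi\|\leq\|\Pi^a_r\Pi^b_r\|\,\|n_y\psi\|+\sum_{x<r}\|p_x^bn_y\psi\|\leq Ce^{-cy}\|m_B\psi\|,
\]
because $\|\Pi^a_r\Pi^b_r\|=s^r$. Also $m_B=\sum_y\Pi_y^an_y$ is a sum of orthogonal projections. So there is a fixed $\ell\geq3$ such that the set $w$ of the first $\ell$ sites satisfies $\|m_B\psi\|^2\leq2\|m_w\psi\|^2$.

On the fixed finite-dimensional space $\cG_w$, the operators $n_0$, $n_1$ and $m_w$ have the same kernel, by Proposition~\ref{prop:slice}(i). Hence $\|m_w\psi\|\leq C\|n_x\psi\|$ for $x=0,1$.
\end{proof}

\begin{prop}\label{prop:stack}
In cases (P) and (F), the model is uniformly gapped on large boxes.
\end{prop}

\begin{proof}
Partition the box into slices. Let $B'=B+e_j$ with $j\in\cC$, and put $P=P_B\otimes P_{B'}$.

If $c_j=a$, set $M_{B,j}=m_Bm_{B'}$ and $V=n_on_{o+e_j}$. Lemma~\ref{lem:corner} gives $PVP\geq\delta^2PM_{B,j}P$.

If $c_j\neq a$, set $M_{B,j}=m_B$ and $V=n_op^{c_j}_{o+e_j}+n_{o'}p^{c_j}_{o'+e_j}$. On an edge of a slice, ground states are supported in a fixed subspace that does not contain $c_j\otimes c_j$. In case (F) this subspace is $K_k$, and in case (P) it is the span of the vectors in \eqref{eq:pvbs}. So $p^{c_j}_{o+e_j}+p^{c_j}_{o'+e_j}$ is bounded below by a positive constant on $\cG_{B'}$. Lemma~\ref{lem:corner} then gives $PVP\geq cPM_{B,j}P$.

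In both cases, each term between $B$ and $B'$ is bounded above by $M_{B,j}$. Lemma~\ref{lem:add} thus applies with $Q=P(1-M_{B,j})$. Together with the gap of the slices, it yields
\[
H_\Lambda\geq c\Big(\sum_B(1-P_B)+\sum_{B,j}M_{B,j}\Big).
\]
The projections on the right commute, and their common kernel is annihilated by $H_\Lambda$. Hence $\gamma(\Lambda)\geq c$.
\end{proof}

\subsection{The Gapped Cases of the Theorems}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:box}]
Delete the inert directions by Lemma~\ref{lem:inert}. If no direction remains, we are done. By Proposition~\ref{prop:lock} we may assume that there is no lock, so Proposition~\ref{prop:structure} applies.

If $\cR=\emptyset$, there is a vacuum, and Proposition~\ref{prop:clause} gives the gap. If the model is of PVBS type and (a) fails, we are in case (P). If it is ferromagnetic, it has a vacuum or $\cC=\emptyset$. The failure of (b) then means that $\cR=\{k\}$ with $T_k$ not neutral. An eigenvector of $T_k$ is a vacuum when $\cC=\emptyset$, so a vacuum exists in either case. The failure of (c) puts us in case (F). Proposition~\ref{prop:stack} covers (P) and (F).
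\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:torus}]
By Lemma~\ref{lem:inert} and Proposition~\ref{prop:lock}, assume that there is no pinning direction and no lock.

Suppose that a clause $j$ is ordered. Rings in direction $j$ are uniformly gapped, by Proposition~\ref{prop:clause} with $d=1$ and (R3). Expanding in the basis $\{a_j,b_j\}$ shows that their ground state space is spanned by $a_j^{\otimes L}$ and $b_j^{\otimes L}$. Apply Lemma~\ref{lem:blocks} with these rings as blocks.

Suppose that the model is ferromagnetic and some $T_k$ is not neutral. Rings in direction $k$ are uniformly gapped by (R1) and (R3). In the notation of the proof of Proposition~\ref{prop:slice}, the closing edge contributes the quadratic $\det(T_k^Lv,v)$. Its roots are the two eigenvectors of $T_k$, so Lemma~\ref{lem:blocks} applies again.

Suppose that the model is of PVBS type and some $|\lambda_k|\neq1$. The bound \eqref{eq:compare} holds for periodic slices by the same covering, for all values of $\lambda$. Hence $H_\Lambda$ dominates a multiple of the sum of the PVBS Hamiltonians of the rings in direction $k$. These are gapped by (R2) and (R3). Their only ground state is $u^{\otimes L}$, since $\lambda_k^L\neq1$. As $u$ is a vacuum, $H_\Lambda$ is gapped. For the PVBS model itself, compare \cite{BNY}.

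In the remaining case all clauses are hard-core, and by Proposition~\ref{prop:structure} there is a vacuum if $\cC\neq\emptyset$. If $\cR=\emptyset$, the terms are commuting projections and the gap is at least one. If $\cR\neq\emptyset$, then (i)--(iii) hold.
\end{proof}

\section{Upper Bounds and Closures of the Spectral Gap}\label{sec:upper}

On boxes we again delete the inert directions. If there is a vacuum, call the slice with maximal coordinates in all clause directions the \emph{top slice}. Put all other slices in the vacuum. By \eqref{eq:normal}, all clause terms then vanish, whatever the state of the top slice. So every eigenvalue of a slice is an eigenvalue of the box. This is trivially true if $\cC=\emptyset$.

Under the conditions of Theorem~\ref{thm:torus}, the same holds for any slice of a torus of even side. When $\cC=\emptyset$, we put the other slices in the zero-energy state $\varphi$ constructed below. Except in case (c), it thus suffices to consider a single slice $B$ of side $L$. Let $r=|\cR|$.

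\subsection{Spin Waves}

Let $\varphi=\bigotimes_x\varphi_x$ be a normalized zero-energy state on $B$. Let $\delta_x\perp\varphi_x$ be vectors such that
\begin{equation}\label{eq:wave}
\delta_x\otimes\varphi_y+\varphi_x\otimes\delta_y\in K_k\qquad\text{for }y=x+e_k .
\end{equation}
On a torus we do not require this on edges that wrap around, and we only use functions $f$ that vanish on those edges. Put $w_x=\|\delta_x\|$ and $\xi_f=\sum_xf(x)\,\delta_x\otimes\bigotimes_{y\neq x}\varphi_y$. Then $\xi_f\perp\varphi$, and
\begin{equation}\label{eq:rayleigh}
\|\xi_f\|^2=\sum_x|f(x)|^2w_x^2,\qquad \langle\xi_f,H_B\xi_f\rangle\leq\sum_{\text{edges }(x,y)}|f(x)-f(y)|^2w_y^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:box}(a)]
Take $\varphi_x=u$, $\delta_x=\lambda^xu^\perp$ and $f(x)=\cos(\pi(x_k+\frac12)/L)$, where $0\leq x_k<L$ and $|\lambda_k|=1$. The weight $w_x$ does not depend on $x_k$. So $\xi_f\perp\cG_B$ by Proposition~\ref{prop:slice}(ii), and \eqref{eq:rayleigh} gives $\gamma(B)\leq2\pi^2/L^2$.
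\end{proof}

In a ferromagnet, $\xi_f$ need not be orthogonal to the ground states. We get around this by counting dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:box}(b) and of the upper bound in Theorem~\ref{thm:torus}]
In a ferromagnetic model, \eqref{eq:wave} holds for the vectors $\varphi_x,\delta_x$ of \eqref{eq:tangent} with $g_x=T^x$ and any $v$. Here $w_x=|\det T^x|/\|T^xv\|^2$. A common eigenvector $u$ of the $T_k$ satisfies \eqref{eq:pvbs}, with $\lambda_k$ a ratio of the eigenvalues of $T_k$. There are three possibilities.

(1) Equation \eqref{eq:pvbs} holds with all $|\lambda_k|=1$. Take $\varphi_x=u$ and $\delta_x=\lambda^xu^\perp$, so that $w_x=1$. This includes the models of PVBS type in Theorem~\ref{thm:torus}.

(2) The $T_k$ have no common eigenvector. Each $T_j$ permutes the eigenvectors of a non-scalar $T_k$. So $T_k$ has two of them and some $T_j$ exchanges them, which forces $T_k^2$ to be scalar. Then $\varphi$ has period two, and $w_x$ takes finitely many positive values.

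(3) There is a common eigenvector $u$, and $\theta=(\log|\lambda_k|)_{k\in\cR}\neq0$. This arises only on boxes, and only with $r\geq2$. The second eigenvector $u'$ of a non-neutral $T_k$ is also common to all $T_j$. Put the origin at a central site of $B$ and take $v\propto u+u'$. Then $w_x$ is comparable to $|\lambda^x|/(1+|\lambda^x|^2)$, and so to $e^{-|\theta\cdot x|}$.

Let $M=\lceil\log_2(L^r+2)\rceil$ and $\ell=cL/M$. For small $c$ and large $L$, we can place $M$ cubes of radius $\ell$ in $B$, at distance at least three from each other and from the boundary. In case (3) we choose their centers $z_i$ on a line in the hyperplane $\theta\cdot x=0$. Let $f_i(x)=\max\{0,1-|x-z_i|_\infty/\ell\}$.

The sums of $w_x^2$ over the cubes of radius $\ell+1$ and of radius $\ell/2$ around $z_i$ are comparable. Both are of order $\ell^r$ in cases (1) and (2). In case (3) both are of order $\ell^{r-1}$, as one sees by summing first along a direction in which $|\theta_k|$ is largest. By \eqref{eq:rayleigh}, the normalized vector $\xi_{f_i}$ has energy at most $C\ell^{-2}$.

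For $I\subset\{1,\ldots,M\}$, let $\Psi_I$ be the product state that carries this normalized excitation in the cubes $i\in I$ and equals $\varphi$ elsewhere. The $\Psi_I$ are orthonormal. A term of $H_B$ meets at most one cube, and it annihilates $\Psi_I$ unless it meets a cube with index in $I$. So the matrix $\langle\Psi_I,H_B\Psi_J\rangle$ is diagonal, with entries at most $CM\ell^{-2}$. Since $2^M>L^r+1\geq\dim\cG_B$, the min-max principle gives $\gamma(B)\leq CM\ell^{-2}\leq CL^{-2}\log^3L$.
\end{proof}

\subsection{Edge States with Exponentially Small Energy}

\begin{proof}[Proof of Theorem~\ref{thm:box}(c)]
Let $a$ be the vacuum, $b$ the other eigenvector of $T_k$, and $j$ a clause with $c_j=b$. Let $B'$ be the top slice and $B=B'-e_j$. Both are chains, with sites numbered $0,\ldots,L-1$. If $\lambda$ is the ratio of the eigenvalues at $b$ and at $a$, then
\[
\xi=\sum_x\lambda^x\,a^\perp_x\otimes a^{\otimes B\setminus\{x\}}\in\cG_B,\qquad \xi'=\sum_x\lambda^{-x}\,b^\perp_x\otimes b^{\otimes B'\setminus\{x\}}\in\cG_{B'} .
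\]
These two particles are bound to opposite ends of their chains. Let $\Psi$ be $\xi\otimes\xi'$, with all other slices in the vacuum. By \eqref{eq:normal}, only the $L$ terms between $B$ and $B'$ fail to annihilate $\Psi$. Each of them contributes $|\lambda^x\lambda^{-x}|^2=1$ to the energy. Therefore
\[
\frac{\langle\Psi,H_\Lambda\Psi\rangle}{\|\Psi\|^2}\leq L\,\min\{|\lambda|,|\lambda|^{-1}\}^{2(L-1)} .
\]

It remains to show that $\Psi\perp\cG_\Lambda$. Put $m'=1-(\ket b\bra b)^{\otimes B'}$. By Proposition~\ref{prop:slice}(i), $n_x$ and $m_B$ have the same kernel in $\cG_B$, and $p^b_{x+e_j}$ and $m'$ have the same kernel in $\cG_{B'}$. The kernel of a tensor product of linear maps depends only on the kernels of the factors. Hence $m_Bm'$ annihilates $\cG_\Lambda$. But $m_Bm'\Psi=\Psi$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Local Gap Condition}

The stability theorem of \cite{MZ} assumes that the gaps of the local Hamiltonians decay at most polynomially. Its authors asked whether this can fail for a gapped, frustration-free sum of local projections. With local Hamiltonians defined by keeping the terms inside a box, it already fails for nearest neighbor qubits.

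\begin{cor}
Let $d=2$ and $0<\lambda<1$. Let $h_1$ project onto $\ket{01}-\lambda\ket{10}$ and let $h_2$ project onto $\ket{10}$. This model is uniformly gapped on large tori, and its gap on the square of side $L$ is at most $Ce^{-cL}$. Both statements remain true for $d=3$ with $h_3=\ket1\bra1\otimes1$. In that case the ground state on the torus is unique, and all ground states on a box agree outside one face.
\end{cor}

\begin{proof}
Here $T_1=\operatorname{diag}(1,\lambda)$, and direction $2$ is an ordered clause with letters $\ket0,\ket1$. Both letters are vacua. Apply Theorems~\ref{thm:box}(c) and~\ref{thm:torus}. The term $h_3$ puts every site that has a neighbor in direction $+e_3$ into the state $\ket0$.
\end{proof}

\subsection{Edge versus Bulk Gapless Excitations}

Comparing the two theorems shows that every model that is gapless on tori is gapless on boxes. The converse fails in four ways:
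\begin{enumerate}
\item A PVBS particle is bound in some directions and free in others. This is the effect discussed in \cite{BHNY}.
\item A ferromagnet has a gapless interface, as in the XXZ model.
\item A pinning direction or an ordered clause confines a gapless slice to the boundary.
\item Two particles bound to opposite ends violate a clause only through their tails, as in case (c).
\end{enumerate}

We have not proved matching lower bounds in the gapless cases, and we expect the logarithms in our upper bounds to be removable. Interactions beyond nearest neighbors and volumes other than boxes and tori are not covered. The slanted half-plane of \cite{BHNY} shows that for general volumes the criterion must also involve the orientation of the boundary.

\end{document}
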